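\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\newcommand{\real}{{\mathbb R}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\sK}{{\mathscr K}}

\title{Steady Ionized Gas in a Shell:\\ a Short Proof of Global Bifurcation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study the steady states of a Townsend discharge between two concentric
spheres or cylinders. Strauss and Suzuki proved that a curve of positive steady
states leaves the non-ionized gas at the sparking voltage, and that it either
reaches arbitrarily large densities or returns to the non-ionized gas at another
voltage. We give a short proof by shooting from the anode. The steady states
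become zeros of one analytic function of two real variables, and three
differential inequalities supply all the bounds. The proof also shows that in
the unbounded case each of the two densities tends to infinity in the maximum
norm.
\end{abstract}

\begin{description}
\item[{\it Keywords:}] gas discharge, Morrow model, steady states, shooting,
global bifurcation
\item[{\it 2020 Mathematics Subject Classification:}] 34B18, 34C23, 35B32, 76X05
\end{description}

\section{Introduction}

When the voltage across a gas is high enough, free electrons gain the energy to
ionize the molecules that they hit, and the gas starts to conduct. This is a
Townsend discharge. Our subject is the family of steady discharges that emerges
at the threshold voltage.

The gas fills $\Omega=\{x\in\real^d;\ r_1<|x|<r_2\}$, where $0<r_1<r_2$ and $d=2$
or $3$. Either component of $\partial\Omega$ may be the anode $\cA$, and the other
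is then the cathode $\cC$. In the model of Morrow \cite{Mo} (see also
\cite{DL}), a steady state consists of an ion density $\rho_i$, an electron
density $\rho_e$ and a potential $-\Phi$ such that
\begin{subequations}\label{model}
\begin{gather}
k_i\nabla\cdot(\rho_i\nabla\Phi)=k_e\,h(|\nabla\Phi|)\rho_e,\\
-\nabla\cdot(\nabla\rho_e+\rho_e\nabla\Phi)=h(|\nabla\Phi|)\rho_e,\\
\Delta\Phi=\rho_i-\rho_e
\end{gather}
in $\Omega$. The ionization rate is given by $h(s)=ase^{-b/s}$, and
$a,b,k_i,k_e$ are positive constants. At the electrodes we require
\begin{equation}
\rho_i=\rho_e=\Phi=0\ \text{ on }\cA,\qquad
\rho_e=0,\ \ \Phi=\lambda>0\ \text{ on }\cC.
\end{equation}
\end{subequations}
The voltage $\lambda$ is allowed to vary.

Between parallel plates, Suzuki and Tani \cite{ST} found the voltage at which the
non-ionized gas loses stability. Strauss and Suzuki constructed a global curve of
steady states for plates in \cite{SS1}, and for the domains considered here in
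\cite{SS3}. They included secondary emission in \cite{SS2,SS4}. Local
bifurcation in a related model is treated in \cite{He}.

We reprove the main result of \cite{SS3}, which is Theorem 2.6 there and is
restated as Theorem 5.12. The theorems of \cite{SS3} on stability and on local
bifurcation in non-radial domains are separate results, and we neither use nor
reprove them. The original proof applies the analytic bifurcation theory of
Dancer \cite{Da} and Buffoni and Toland \cite{BT} in Banach spaces, in the form
given in \cite{CSV}. It must determine the nullspace and range of the linearized
system and verify Fredholm and compactness conditions. The outcome is a list of
five alternatives, which four further lemmas reduce to two. The longest of these
lemmas passes to a weak limit and studies the points at which its electric field
vanishes. We know of no other proof.

Here we prescribe the field at the anode and the total current, and solve an
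initial value problem. What remains is one equation in two real unknowns. No
bifurcation theorem, Fredholm theory or weak limit is needed, and a single direct
estimate, Lemma \ref{bounds}, takes the place of the four lemmas. Besides
standard facts about ordinary differential equations and lowest eigenvalues, we
use only Puiseux's theorem for plane curves and the classification of
one-dimensional manifolds.

Several ingredients are borrowed. \v{S}ija\v{c}i\'c and Ebert \cite{SE} use the
same two shooting parameters in a planar model with secondary emission and no
diffusion. Dividing by the amplitude to remove the trivial solutions is the
device of Crandall and Rabinowitz \cite{CR}. The preservation of positivity by
simplicity of zeros is classical and is also used in \cite{SS3}. Continuing a
bifurcation curve through its singular points along analytic branches is
Dancer's idea \cite{Da}; in the plane it amounts to the classical normalization
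of a curve. Our contribution is the reduction of \eqref{model} to this planar
setting, together with the estimates of Lemma \ref{bounds}.

\section{Main result}

\subsection{Notation}

Let $H$ be the harmonic function with $H=0$ on $\cA$ and $H=1$ on $\cC$. For
every $\lambda>0$, problem \eqref{model} has the {\it trivial solution}
$(0,0,\lambda H)$. We put
\[
X:=C^1_r(\overline\Omega)\times C^2_r(\overline\Omega)\times
C^3_r(\overline\Omega),
\]
where the subscript indicates radial functions. As in \cite[Section 5]{SS3}, a
{\it radial solution} means a solution $(\rho_i,\rho_e,\Phi)\in X$ of
\eqref{model}, for some $\lambda>0$, with $\nabla\Phi\ne0$ on $\overline\Omega$.
It is {\it positive} if $\rho_i,\rho_e>0$ in $\Omega$. For positive densities the
condition on $\nabla\Phi$ is in fact automatic (Remark \ref{field}).

An {\it arc} is an injective real-analytic map defined on an open interval. To
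{\it reparametrize} a map is to compose it with a continuous, strictly monotone
change of parameter. An {\it analytic curve} is a continuous, locally injective
map defined on an interval, which is a reparametrized arc near each interior
parameter value. It may have cusps and may cross itself. The uniqueness in
\cite{SS3} also refers to curves with local analytic parametrizations; see
Theorem 5.5 there.

\subsection{Sparking voltage}

Let $g(s):=h(s)-s^2/4$, and let $\kappa(\lambda)$ be the lowest Dirichlet
eigenvalue of $-\Delta-g(\lambda|\nabla H|)$ in $\Omega$. Following \cite{SS3},
we define the {\it sparking voltage} by
\[
\lambda^*:=\inf\{\lambda>0;\ \kappa(\lambda)=0,\ \kappa'(\lambda)<0\},
\]
and we say that it exists if this set is not empty. The lowest eigenvalue is
simple. Hence its positive eigenfunction is radial, and $\kappa$ is real-analytic
on $(0,\infty)$ \cite[Chapter VII]{Ka}. Since $\kappa>0$ for small $\lambda$, its
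zeros have no finite accumulation point. So the infimum is attained:
\begin{equation}\label{spark}
\lambda^*>0,\qquad \kappa(\lambda^*)=0,\qquad \kappa'(\lambda^*)<0.
\end{equation}

\subsection{Stationary solutions}

\begin{thm}[Global Bifurcation]\label{main}
Suppose that the sparking voltage exists. Then there are $s^\#\in(0,\infty]$ and
an analytic curve
\[
\sK:\ [0,s^\#)\ni s\mapsto(\rho_i,\rho_e,\Phi)(s)\in X
\]
of radial solutions, equal to $(0,0,\lambda^*H)$ at $s=0$ and positive for
$0<s<s^\#$, for which one of the following holds.
\begin{enumerate}[(i)]
\item $s^\#=\infty$, and both $\max\rho_i(s)$ and $\max\rho_e(s)$ tend to
infinity as $s\to\infty$.
\item $s^\#<\infty$, and as $s\to s^\#$ the curve converges in $X$ to a trivial
solution $(0,0,\lambda^\#H)$ with $\lambda^\#\ne\lambda^*$ and
$\kappa(\lambda^\#)=0$.
\end{enumerate}
The curve is unique: every analytic curve of radial solutions that starts at
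$(0,0,\lambda^*H)$ and is positive thereafter is a reparametrized initial piece
of $\sK$. Moreover, $\sK$ contains all the positive radial solutions in a
neighborhood of its starting point.
\end{thm}

Alternative (i) is slightly stronger than its counterpart in \cite{SS3}, which
says that the sum of the two maxima has infinite upper limit.

Section \ref{S3} reduces \eqref{model} to an equation $f(q,j)=0$ in the plane.
Section \ref{S4} solves that equation near the sparking voltage. In Section
\ref{S5} we derive the bounds, continue the curve and prove Theorem \ref{main}.

\section{Shooting from the anode}\label{S3}

The function $H$ is an affine function of $\log|x|$ if $d=2$ and of $1/|x|$ if
$d=3$. We take $t=H(x)\in[0,1]$ as the radial coordinate, so that the anode is
always at $t=0$. Then $m:=|\nabla H|$ is a positive analytic function of $t$ on
$[0,1]$. Because $\Delta H=0$, radial functions satisfy
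$\nabla\cdot(w_1\nabla w_2)=m^2(w_1w_2')'$, where $'=d/dt$. We write
\[
E:=\Phi',\qquad \sigma:=m^{-2},\qquad k:=k_e/k_i,\qquad
G=G(t,E):=\sigma\,h(mE).
\]
A radial solution has $E>0$, since $E$ does not vanish and
$\int_0^1E\,dt=\lambda>0$. Thus \eqref{model} becomes
\begin{equation}\label{ode}
(\rho_iE)'=kG\rho_e,\qquad -(\rho_e'+E\rho_e)'=G\rho_e,\qquad
E'=\sigma(\rho_i-\rho_e),
\end{equation}
with $\rho_i(0)=\rho_e(0)=\rho_e(1)=0$.

We call $q:=E(0)$ and $j:=\rho_e'(0)$ the {\it data} of the solution. The first
two equations in \eqref{ode} give
\[
\rho_e'+E\rho_e+\rho_iE/k\equiv j,
\]
which expresses the conservation of electric current. If $j=0$, then $\rho_e$
solves a linear equation with zero Cauchy data, so the solution is trivial and
$\lambda=q$. If $j\neq0$, we define $u$ and $v$ by writing
\begin{equation}\label{back}
\rho_e=ju,\qquad \rho_i=\frac{kjv}{E},\qquad \Phi(t)=\int_0^tE\,d\tau .
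\end{equation}
The problem is then equivalent to the initial value problem
\begin{equation}\label{ivp}
\begin{gathered}
u'=1-v-Eu,\qquad v'=Gu,\qquad E'=j\sigma\Big(\frac{kv}{E}-u\Big),\\
(u,v,E)(0)=(0,0,q),
\end{gathered}
\end{equation}
together with the single condition $u(1)=0$. In particular, every radial solution
is determined by its data.

Problem \eqref{ivp} makes sense for $j=0$ as well, and its right side is analytic
as long as $E>0$. So the set of $(q,j)\in(0,\infty)\times\real$ for which its
solution exists on $[0,1]$ with $E>0$ is open. On this set the solution is
jointly analytic in $(t,q,j)$, and hence analytic in $(q,j)$ with values in every
$C^n[0,1]$. The set contains the half-line $j=0$, where $E\equiv q$ and the
equations for $u,v$ are linear. Let $U$ be its connected component containing
that half-line, and define
\[
f(q,j):=u(1),\qquad
S:=\{(q,j)\in U;\ f(q,j)=0,\ \ u>0\text{ on }(0,1)\}.
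\]
Formula \eqref{back} defines an analytic map from $U$ to $X$. It is injective
because $q=\Phi'(0)$ and $j=\rho_e'(0)$. It sends $(q,0)$ to $(0,0,qH)$. It sends
each point of $S$ with $j>0$ to a positive radial solution, since there
$v'=Gu>0$ on $(0,1)$.

\begin{lem}\label{clopen}
The set $S$ is open and closed in $\{f=0\}\subset U$. At each point of $S$,
\begin{equation}\label{uv}
0\le u\le1,\qquad v\ge0,\qquad v(1)>1.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{ivp}, $u$ solves the linear equation $u''+(Eu)'+Gu=0$ with $u(0)=0$ and
$u'(0)=1$. So all its zeros in $[0,1]$ are simple. At a limit point of $S$ in $U$
we have $u\ge0$, and an interior zero would be double. Hence $S$ is closed. On
$S$ we have $u'(0)>0>u'(1)$, so positivity persists under $C^1$-small
perturbations that vanish at both ends. Hence $S$ is open in $\{f=0\}$. Finally,
$v'\ge0$ gives $v\ge0$, therefore $u'\le1$, and $v(1)=1-u'(1)>1$.
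\end{proof}

\section{Local bifurcation}\label{S4}

\begin{lem}\label{local}
The point $p^*:=(\lambda^*,0)$ belongs to $S$, and $\partial_qf(p^*)\ne0$. Thus
near $p^*$ the sets $S$ and $\{f=0\}$ coincide with the graph of an analytic
function $q=q(j)$. Furthermore, $\kappa(\lambda)=0$ whenever $(\lambda,0)\in S$.
\end{lem}

\begin{proof}
Take $(q,j)=(\lambda,0)$, so that $E\equiv\lambda$, and put
$R:=e^{\lambda t/2}u$. Let $\varphi$ be the positive eigenfunction for
$\kappa(\lambda)$, normalized by $\varphi'(0)=1$. Then
\[
R''+\sigma g(\lambda m)R=0,\qquad
\varphi''+\sigma\{g(\lambda m)+\kappa(\lambda)\}\varphi=0.
\]
Both functions have Cauchy data $(0,1)$ at $t=0$, so both depend continuously on
$\lambda$ in $C^1[0,1]$. Integrating $(R'\varphi-R\varphi')'$, we obtain
\begin{equation}\label{green}
-\varphi'(1)\,e^{\lambda/2}f(\lambda,0)
=\kappa(\lambda)\int_0^1\sigma R\varphi\,dt,\qquad\text{where }\varphi'(1)<0.
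\end{equation}
This proves the last assertion. At $\lambda=\lambda^*$ we have $R=\varphi$, so
$p^*\in S$ and the integral is positive. Divide \eqref{green} by
$\lambda-\lambda^*$ and let $\lambda\to\lambda^*$. By \eqref{spark} we get
$\partial_qf(p^*)<0$. The implicit function theorem and Lemma \ref{clopen} give
the graph.
\end{proof}

\section{Global bifurcation}\label{S5}

\subsection{Bounds for positive densities}

Let $m_0:=\min m$ and $\beta:=a/m_0$. The function $h$ is increasing, and
$e^{-b/s}\le\min\{1,s/b\}$. Therefore
\begin{equation}\label{G}
G\le\beta E,\qquad G\le\tfrac ab E^2,\qquad G\ge\sigma\,h(m_0E).
\end{equation}
The three steps of the next proof use these three inequalities in turn.

\begin{lem}\label{bounds}
Let $(q,j)\in S$ with $j\ge0$, and let $\rho_i,\rho_e$ be given by \eqref{back}.
Then
\begin{equation}\label{minmax}
\max E>1/\beta,\qquad \min E<4\beta.
\end{equation}
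If in addition $\rho_e\le M$, then $j\le C$ and $c\le E\le C$ on $[0,1]$. Here
and in the proof, $c$ and $C$ denote positive constants that depend only on $M$,
$\Omega$ and the constants of the model.
\end{lem}

\begin{proof}
{\it Step 1: proof of \eqref{minmax}.} By \eqref{uv},
$1<v(1)=\int_0^1Gu\,dt\le\beta\max E$. Next, the function $y:=1-v-2\beta u$
satisfies
\[
y'+2\beta y=(2\beta E-4\beta^2-G)u\ge\beta(E-4\beta)u.
\]
If $E\ge4\beta$ everywhere, then $e^{2\beta t}y$ is nondecreasing. This is
impossible because $y(0)=1$ and $y(1)=1-v(1)<0$.

{\it Step 2: upper bounds.} From $E'\ge-\sigma\rho_e\ge-C$ and $\min E<4\beta$ we
get $q\le C$. The function $Y:=E^2+jv$ satisfies
\begin{equation}\label{Y}
Y'=2\sigma(kjv-E\rho_e)+G\rho_e\le2k\sigma\,jv+\tfrac ab ME^2\le CY.
\end{equation}
Hence $Y\le CY(0)=Cq^2$ on $[0,1]$. It follows that $E\le C$ and
$j\le jv(1)\le C$. Since $\max E>1/\beta$, it also follows that $q\ge c$.

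{\it Step 3: the lower bound.} Let $\Psi(s):=\int_0^sh(m_0\tau)\,d\tau$. Then
\begin{equation}\label{Z}
\big(\Psi(E)+jv\big)'=\sigma h(m_0E)(\rho_i-\rho_e)+G\rho_e\ge0.
\end{equation}
Suppose that $E$ takes its minimum $E_0$ at $t_0$. If $t_0=0$, then
$E_0=q\ge c$. If $t_0>0$, then $E'(t_0)\le0$, which means that
$\rho_i(t_0)\le\rho_e(t_0)\le M$. Thus $jv(t_0)=\rho_i(t_0)E_0/k\le ME_0/k$, and
\eqref{Z} gives
\[
0<\Psi(c)\le\Psi(q)\le\Psi(E_0)+ME_0/k.
\]
The right side tends to zero with $E_0$, so $E_0$ is bounded below by a positive
constant.
\end{proof}

\begin{cor}\label{compact}
For every $M$, the set $S_M:=\{(q,j)\in S;\ j\ge0,\ \max\rho_e\le M\}$ is compact.
\end{cor}

\begin{proof}
On $S_M$ we have $0\le j\le C$, $c\le E\le C$, $0\le u\le1$ and
$0\le v\le\beta\max E$. So the right side of \eqref{ivp} is bounded. By the
Arzel\`a--Ascoli theorem, any sequence in $S_M$ has a subsequence along which
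$(q,j)$ converges and $(u,v,E)$ converges uniformly. The limit solves \eqref{ivp}
on $[0,1]$ with $E\ge c$, so its data lie in the same component $U$. They lie in
$S_M$ by Lemma \ref{clopen}.
\end{proof}

\begin{rem}\label{field}
Consider any solution of \eqref{model} in $X$ with positive densities, with no
assumption on $\nabla\Phi$. Then
$P:=\rho_iE/k=\int_0^t\sigma h(m|E|)\rho_e\,d\tau\ge0$, so $E\ge0$. The
computation \eqref{Y}, with $P$ in place of $jv$, gives $E^2\le CE(0)^2$. As
$\lambda>0$, we must have $E(0)>0$. Then $P>0$, and hence $E>0$, on $(0,1]$.
\end{rem}

\subsection{Continuation in the plane}

We use two classical theorems. The first says that a connected, Hausdorff, second
countable topological $1$-manifold without boundary is homeomorphic to $\real$ or
to $\real/\mathbb Z$ \cite[Chapter 5]{Le}. The second is the following; see
\cite[Chapters 6 and 7]{Fi} or \cite[Section 8.3]{BK}.

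\begin{thm}[Puiseux]\label{puiseux}
Let $F$ be holomorphic near $0\in\mathbb C^2$, with $F(0,0)=0$ and
$F(0,\cdot)\not\equiv0$. There are arbitrarily small polydiscs $N$ about $0$ in
which $\{F=0\}$ is a finite union of sets $D_l=\{F_l=0\}$, with $F_l$ holomorphic
in $N$, any two of which meet only at $0$. Each $D_l$ is the bijective image of a
disc about $0$ under a holomorphic map $P_l(z)=(z^{n_l},\psi_l(z))$, where
$n_l\ge1$ and $\psi_l(0)=0$.
\end{thm}

The next lemma has nothing to do with the differential equations. It uses only
that $f$ is analytic on the connected set $U$, that $S$ is open in $\{f=0\}$, and
that $\nabla f\ne0$ at $p^*\in S$.

\begin{lem}\label{curve}
There is an analytic curve $p:\real\to S$ with $p(0)=p^*$ and the following
properties.
\begin{enumerate}[(a)]
\item If $p(T)=p^*$ for some $T>0$, then $p$ is $T$-periodic. If there is no such
$T$, then $p(s)$ leaves every compact subset of $S$ for good as $s\to\infty$.
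\item Every analytic curve in $S$ that starts from $p^*$ at parameter $0$ equals
$p\circ\theta$, where $\theta$ is continuous and strictly monotone and
$\theta(0)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
{\it Local structure.} Fix a point of $S$. Since $U$ is connected and
$f\not\equiv0$, Theorem \ref{puiseux} applies to $f$ at this point after a
translation and a rotation. Take $N$ so small that all the real zeros of $f$ in
$N$ belong to $S$.

If $P_l(z)$ is real, then $z$ lies on one of the finitely many diameters on which
$z^{n_l}$ is real. After we shrink $N$, the function ${\rm Im}\,\psi_l$ vanishes
on each such diameter either identically or only at $0$. It cannot vanish
identically on two of them. Indeed, by Schwarz reflection the two mirror images
of a point $z\neq0$ would both be mapped to $\overline{P_l(z)}$, whereas $P_l$ is
injective. So $D_l\cap\real^2$ is either $\{0\}$ or the image of one arc
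$\gamma_l$, the restriction of $P_l$ to a diameter. This arc is a proper map into
$N$, because its first component has modulus $|z|^{n_l}$. In particular it is a
homeomorphism onto its image.

If $\gamma$ is any arc in $S\cap N$, then $\prod_lF_l\circ\gamma\equiv0$, so one
of the factors vanishes identically. Hence $\gamma$ is a reparametrized piece of
exactly one $\gamma_l$.

{\it Separating the crossings.} Let $\widehat S$ be the set of germs of arcs in
$S$, taken up to reparametrization, and let $\pi:\widehat S\to S$ send a germ to
its base point. For each arc $\gamma$ in $S$ we use
$s\mapsto(\text{germ of $\gamma$ at $s$})$ as a chart. The transition maps are
reparametrizations. By the local structure, $\pi^{-1}(S\cap N)$ is a disjoint
union of finitely many open intervals, on which $\pi$ is given by the proper maps
$\gamma_l$. Countably many such $N$ cover $S$. Therefore $\widehat S$ is a
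Hausdorff, second countable $1$-manifold, and $\pi$ is proper. Near $p^*$ the set
$S$ is a single analytic graph, so $\pi$ is a homeomorphism over a neighborhood
of $p^*$.

The component of $\widehat S$ that contains the point $\pi^{-1}(p^*)$ is a line
or a circle. Parametrize it by $\widehat p:\real\to\widehat S$, homeomorphically
in the first case and through $\real\to\real/\mathbb Z$ in the second, with
$\widehat p(0)=\pi^{-1}(p^*)$. Then $p:=\pi\circ\widehat p$ is an analytic curve.
For a line, $p$ is proper and passes through $p^*$ only once. For a circle, $p$
is $1$-periodic and $p(T)=p^*$ exactly when $T\in\mathbb Z$. This proves (a).

A curve as in (b) lifts, by taking germs, to a locally injective path in
$\widehat S$ that starts at $\pi^{-1}(p^*)$. This path lifts in turn through
$\widehat p$ to a path $\theta$ in $\real$ with $\theta(0)=0$. Being continuous
and locally injective, $\theta$ is strictly monotone.
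\end{proof}

\subsection{Proof of global bifurcation}

\begin{proof}[Proof of Theorem \ref{main}]
Let $p(s)=(q(s),j(s))$ be the curve of Lemma \ref{curve}. By Lemma \ref{local},
$j(s)$ is strictly monotone near $s=0$. Reversing $s$ if necessary, we take it to
be increasing there. Define
\[
s^\#:=\inf\{s>0;\ j(s)=0\}\in(0,\infty],
\]
and let $\sK$ be the image of $p|_{[0,s^\#)}$ under the injective analytic map
\eqref{back}. It is an analytic curve of radial solutions that starts at
$(0,0,\lambda^*H)$ and is positive for $0<s<s^\#$.

There is no finite $T\in(0,s^\#]$ with $p(T)=p^*$. Otherwise $p$ would be
$T$-periodic, and $j$ would be negative just before $T$, as it is just before
$0$.

If $s^\#<\infty$, then $p(s^\#)=(\lambda^\#,0)\in S$ with
$\lambda^\#\ne\lambda^*$. Lemma \ref{local} gives $\kappa(\lambda^\#)=0$, so (ii)
holds.

If $s^\#=\infty$, then $p(s)$ leaves each of the compact sets $S_M$ for good, by
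Lemma \ref{curve}(a) and Corollary \ref{compact}. That is,
$\max\rho_e\to\infty$. Since $\rho_e=ju\le j$, also $j\to\infty$. Moreover
$E'\le\sigma\rho_i$, so \eqref{uv} and \eqref{minmax} yield
\[
kj\le kjv(1)=\rho_i(1)E(1)\le(\max\rho_i)\,\big(4\beta+m_0^{-2}\max\rho_i\big).
\]
Hence $\max\rho_i\to\infty$, and (i) holds.

For the uniqueness, consider any analytic curve of radial solutions that starts
at $(0,0,\lambda^*H)$ and is positive thereafter. The data $(q,j)$ are bounded
linear functionals on $X$ and determine the solution, so they trace an analytic
curve in the plane. This curve starts at $p^*$ and afterwards has $j>0$. It stays
in $U$ by connectedness, and therefore in $S$. By Lemma \ref{curve}(b) it equals
$p\circ\theta$. The condition $j>0$ forces $\theta$ to increase and to stay below
$s^\#$, as required. Finally, a positive radial solution close to
$(0,0,\lambda^*H)$ has data close to $p^*$ with $f=0$ and $j>0$. By Lemma
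\ref{local} it lies on $\sK$.
\end{proof}

\end{document}
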